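\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper, width=150mm, top=30mm, bottom=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmedge}{Theorem~\ref{thm:edge}}
\newtheorem*{cortop}{Corollary~\ref{cor:top}}
\newtheorem*{thmnested}{Theorem~\ref{thm:nested}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{\bf On the Local Charney--Davis Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
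Choi recently proved Gal's conjecture on the $\gamma$-polynomials of flag spheres. Athanasiadis' conjecture on local $\gamma$-polynomials is stronger: it concerns the alternating sum of the $\gamma$-polynomials of the links of all the faces of a given simplex. We study this sum when the simplex is an edge of a flag combinatorial sphere, and we prove, in every dimension, that all its Taylor coefficients at $1/4$ are non-negative. In particular, the last $\gamma$-number of an even-dimensional sphere is at least the sum of the Charney--Davis numbers of the links of any two adjacent vertices. We deduce the Charney--Davis case of Athanasiadis' conjecture for a class of triangulations that contains every flag refinement of the join of two barycentrically subdivided simplices. The proof is a computation of the first page of a Mayer--Vietoris spectral sequence. The conjecture is not proved in general.
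\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem of enumerative geometric combinatorics is to find the inequalities satisfied by the face numbers of a given class of triangulations. For \emph{flag} spheres, those in which every set of pairwise adjacent vertices is a face, they are best expressed through the \emph{$\gamma$-polynomial}. If $K$ is a sphere of dimension $d-1$ with $h$-polynomial $h_K$, it is defined by
\begin{equation}\label{eq:gamma}
h_K(t)=(1+t)^d\,\gamma_K\!\left(\frac{t}{(1+t)^2}\right),\qquad \gamma_K(z)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i(K)z^i.
\end{equation}
Charney and Davis conjectured that $\gamma_{d/2}(K)\geq0$ when $K$ is flag and $d$ is even; cf.\ \cite{CD}. Davis and Okun proved the case $d=4$ with $\ell^2$-homology \cite{DO}, and Gal conjectured that all the $\gamma_i(K)$ are non-negative \cite{Gal}. Both conjectures have just been established by Choi \cite{Choi}, together with a vanishing theorem of Singer type that we recall in Theorem~\ref{thm:choi}.

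There is a local version of the problem. To a triangulation $\Gamma$ of the $(d-1)$-simplex, Stanley \cite{Sta} associates a symmetric polynomial $\ell_\Gamma$, its \emph{local $h$-polynomial}. Formula (\ref{eq:gamma}) turns it into the \emph{local $\gamma$-polynomial} $\xi_\Gamma$. Athanasiadis conjectured that $\xi_\Gamma$ has non-negative coefficients when $\Gamma$ is flag, and proved it for $d\leq4$; cf.\ \cite[Conjecture 5.4]{Ath12}. It also holds for barycentric subdivisions \cite{JMS} and for several explicit families; see the survey \cite{Ath18}. We call the non-negativity of the coefficient of $z^{\lfloor d/2\rfloor}$ the \emph{local Charney--Davis inequality}. When $d$ is even it is a case of the Charney--Davis inequality. When $d$ is odd it is an additional statement.

The conjecture can be read on a sphere. For a face $\sigma$ of a flag sphere $K$, we set
\begin{equation}\label{eq:xi}
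\xi_{K,\sigma}(z)\coloneqq\sum_{J\subset\sigma}(-1)^{|J|}\gamma_{\lk J}(z).
\end{equation}
Every $\xi_\Gamma$ is of this form with $\sigma$ a maximal face; see Remark~\ref{rem:singletons}. The size of $\sigma$ thus arranges the problems in a hierarchy. The non-negativity of the coefficients of $\xi_{K,\sigma}$ is Gal's conjecture when $\sigma$ is empty, and it is the Link Conjecture studied by Chudnovsky and Nevo \cite{CN} when $\sigma$ is a vertex. We are interested in the next case, that of an edge, which is the first where several links are subtracted at once. We know of no earlier result about it in arbitrary dimension.

\begin{thmedge}
Let $K$ be a flag combinatorial sphere and $\sigma$ be a face of $K$ with at most two vertices. The polynomial $\xi_{K,\sigma}(\frac14+w)$ has non-negative coefficients as a polynomial in $w$.
\end{thmedge}

A translation of the variable does not affect the top coefficient, so that on this coefficient we obtain the expected inequality. The proof gives a little more.

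\begin{cortop}
Let $K$ be a flag combinatorial $2k$-sphere and $e=\{v_1,v_2\}$ be an edge of $K$. Then
\[
\gamma_k(K)\;\geq\;\gamma_k(\lk v_1)+\gamma_k(\lk v_2)+\frac12\sum_{u}\gamma_k(\lk u),
\]
where $u$ runs over the vertices of $\lk e$. All the terms of the right-hand side are non-negative.
\end{cortop}

This inequality is sharp for every $k\geq1$, and it has no analogue for non-adjacent vertices; see Section~\ref{sec:examples}.

To return to the simplex, let $\Gamma$ triangulate the simplex with vertex set $I$. The \emph{carrier} $s(u)\subset I$ of a vertex $u$ of $\Gamma$ is the smallest face containing it. We say that $\Gamma$ is \emph{$c$-nested} if there is a partition $I=I_1\sqcup\dots\sqcup I_c$ such that $s(u)\cap I_a$ and $s(u')\cap I_a$ are comparable under inclusion for every edge $\{u,u'\}$ and every $a$. Every triangulation is $d$-nested. The refinements of the barycentric subdivision are $1$-nested, and the refinements of a join of two barycentrically subdivided simplices are $2$-nested.

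\begin{thmnested}
If $\Gamma$ is a $2$-nested flag triangulation of a simplex, then $\xi_\Gamma(\frac14+w)$ has non-negative coefficients. In particular, $\Gamma$ satisfies the local Charney--Davis inequality.
\end{thmnested}

These results fall short of Athanasiadis' conjecture in two respects: the expansion is taken at $1/4$ and not at $0$, and $\sigma$ has at most two vertices.

Let us describe the proof. By Choi's theorem, the Charney--Davis numbers of the links of $K$ are Betti numbers of pieces of its real moment-angle manifold, with coefficients in a division ring of characteristic $2$. We delete $v_1$ and $v_2$ from $K$, and we cover what remains by the stars of the vertices lying outside the star of $e$. Each row of the first page of the resulting spectral sequence has at most two non-zero terms, and the Taylor coefficients of $\xi_{K,e}$ compare their dimensions. No vertex of the cover is adjacent to both $v_1$ and $v_2$. This separates the contributions of the two vertices to the first differential, which is therefore onto, except possibly in the first column; cf.\ Proposition~\ref{prop:onto}. That column is controlled by the abutment. The use of exact sequences for deleted vertices follows Davis and Okun \cite{DO}. We treat the case $|\sigma|\leq1$ only as a step towards the case of an edge, and claim no novelty for it.

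\section{Preliminaries}

\begin{conv}
Simplicial complexes are finite and contain the empty face. Throughout, $K$ is a flag combinatorial (i.e.\ PL) sphere of dimension $d-1$ with vertex set $V$. The complex $\{\emptyset\}$ is the sphere of dimension $-1$. For a face $\tau$ of $K$,
\begin{enumerate}
\item $\st\tau$ is its closed star $\{\rho:\rho\cup\tau\in K\}$,
\item $\lk\tau$ is its link, a flag combinatorial sphere of dimension $d-|\tau|-1$.
\end{enumerate}
Since $K$ is flag, both are induced subcomplexes. If $L$ is a complex and $S$ is a set of vertices, $L-S$ is the complex of the faces of $L$ disjoint from $S$. Triangulations of a simplex are geometric.
\end{conv}

\subsection{Charney--Davis Numbers}

The \emph{face polynomial} of a complex $L$ is $f_L(x)\coloneqq\sum_{\rho\in L}x^{|\rho|}$. For the sphere $K$, we have $f_K(x)=(1+x)^dh_K(x/(1+x))$, and (\ref{eq:gamma}) becomes
\begin{equation}\label{eq:f}
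f_K(x)=\sum_i\gamma_i(K)\,\big(x(1+x)\big)^i(1+2x)^{d-2i}.
\end{equation}

\begin{dfn}
The \emph{Charney--Davis number} of a face $\tau\in K$ is $g(\tau)\coloneqq\gamma_l(\lk\tau)$ if $d-|\tau|=2l$, and $g(\tau)\coloneqq0$ if $d-|\tau|$ is odd. It only depends on the sphere $\lk\tau$.
\end{dfn}

By (\ref{eq:f}), the number $f_{\lk\tau}(-\frac12)$ equals $(-\frac14)^lg(\tau)$ in the first case and vanishes in the second. The next lemma is a standard computation; compare \cite{GJ}.

\begin{lem}\label{lem:taylor}
For every face $\sigma$ of $K$, we have
\[
\xi_{K,\sigma}(\tfrac14+w)=\sum_{l\geq0}2^{2l-d}w^l\sum_{\substack{\tau\in K\\|\tau|=d-2l}}(-1)^{|\tau\cap\sigma|}g(\tau).
\]
\end{lem}

\begin{proof}
Expanding each $(y-\frac12)^{|\rho|}$ as a sum over the subsets $\tau$ of $\rho$ gives
\[
f_K(y-\tfrac12)=\sum_{\tau\in K}y^{|\tau|}f_{\lk\tau}(-\tfrac12).
\]
By (\ref{eq:f}), the left-hand side is $(2y)^d\gamma_K(\frac14+w)$ with $w=-1/(16y^2)$. Dividing by $(2y)^d$, we find that $\gamma_K(\frac14+w)$ is the sum of the terms $2^{-|\tau|}g(\tau)w^{(d-|\tau|)/2}$. The same formula applied to $\lk J$ reads
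\[
\gamma_{\lk J}(\tfrac14+w)=\sum_{\tau\supset J}2^{|J|-|\tau|}g(\tau)w^{(d-|\tau|)/2}.
\]
We conclude with the identity $\sum_{J\subset\tau\cap\sigma}(-2)^{|J|}=(-1)^{|\tau\cap\sigma|}$.
\end{proof}

\subsection{Real Moment-Angle Complexes}

\begin{dfn}
The \emph{type} of a face of the cube $[0,1]^V$ is the set of coordinates that are not constant on it. For a subcomplex $L\subset K$, we denote by $Z_L$ the union of the faces of $[0,1]^V$ whose type belongs to $L$. We denote by $Z'_L$ the space obtained in the same way in the smaller cube $[0,1]^{V(L)}$, where $V(L)$ is the vertex set of $L$.
\end{dfn}

The space $Z'_L$ is connected, and $Z_L$ consists of $2^{|V\setminus V(L)|}$ copies of it. Counting cells, we have
\begin{equation}\label{eq:chi}
\chi(Z_L)=2^{|V|}f_L(-\tfrac12).
\end{equation}
If $L$ is an induced subcomplex, a coordinate projection retracts $Z_K$ onto any component of $Z_L$. These components are therefore $\pi_1$-injective in $Z_K$.

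The link of each vertex of $Z_K$ is isomorphic to $K$. Hence, $Z_K$ is a closed $d$-manifold which is non-positively curved, and in particular aspherical; cf.\ \cite[Chapter 1]{Dav}. The map $[0,1]^V\to(\mathbb{R}/\mathbb{Z})^V$ restricts to a local isometry from $Z_K$ to the Salvetti complex of $K$. Thus, the group $G\coloneqq\pi_1(Z_K)$ embeds in a right-angled Artin group; see \cite[Proposition II.4.14]{BH}, and \cite{DJ} for the relation between the two families of groups.

Right-angled Artin groups, and so their subgroups, are residually torsion-free nilpotent \cite{DK}. For any such group $H$, the algebra $\F_2[H]$ has a Hughes-free division ring of fractions $\D_H$ \cite[Corollary 1.3]{JZ}, which is unique \cite{Hug}. By uniqueness, for every subgroup $H'\subset H$, the division subring of $\D_H$ generated by $\F_2[H']$ is $\D_{H'}$. We will use the following case of Choi's theorem.

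\begin{thm}\label{thm:choi}\textnormal{\cite[Theorem 1.1]{Choi}.}
Let $X$ be a closed aspherical $n$-manifold whose fundamental group $H$ embeds in a right-angled Artin group. The homology with local coefficients $H_q(X;\D_H)$ vanishes whenever $2q\neq n$.
\end{thm}

\begin{dfn}
For a subcomplex $L\subset K$, we denote by $\mathcal{C}(L)$ the cellular chain complex of $Z_L$ with coefficients in the restriction of the local system $\D_G$, and by $\mathcal{H}_q(L)$ its homology. These are finite-dimensional vector spaces over $\D_G$. For such a space $E$, we write
\[
\dim E\coloneqq2^{d-|V|}\dim_{\D_G}E.
\]
\end{dfn}

\section{Stars and Their Covers}

\subsection{Homology of Stars}

\begin{lem}\label{lem:star}
Let $\tau\in K$. The space $\mathcal{H}_q(\st\tau)$ vanishes unless $2q=d-|\tau|$, and in that case it has dimension $g(\tau)$. In particular, $g(\tau)\geq0$.
\end{lem}

\begin{proof}
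A component $X$ of $Z_{\st\tau}$ is the product of the cube $[0,1]^\tau$ with the closed aspherical manifold $Z'_{\lk\tau}$ of dimension $d-|\tau|$. Its fundamental group $H$ injects in $G$, so that $H_q(X;\D_G)$ is obtained from $H_q(X;\D_H)$ by extension of scalars. The vanishing follows from Theorem~\ref{thm:choi}. If $2q=d-|\tau|$, then (\ref{eq:chi}) gives
\[
(-1)^q\dim\mathcal{H}_q(\st\tau)=2^df_{\st\tau}(-\tfrac12)=2^{d-|\tau|}f_{\lk\tau}(-\tfrac12)=(-1)^qg(\tau).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:deletion}
Let $v$ be a vertex of a subcomplex $L\subset K$, and $\st_Lv$ be its closed star in $L$. We have a long exact sequence
\[
\cdots\to\mathcal{H}_q(\st_Lv)\to\mathcal{H}_q(L-v)\to\mathcal{H}_q(L)\to\mathcal{H}_{q-1}(\st_Lv)\to\cdots
\]
\end{lem}

\begin{proof}
The space $Z_{\st_Lv}$ is a product $X\times[0,1]$, the second factor being the coordinate $v$. The cells of $Z_L$ outside $Z_{L-v}$ are the cells of $X\times[0,1]$ outside $X\times\{0,1\}$. The local system on $X\times[0,1]$ is isomorphic to a pull-back from $X$. Therefore, the $q$th homology of the pair $(Z_L,Z_{L-v})$ is $H_{q-1}(X;\D_G)=\mathcal{H}_{q-1}(\st_Lv)$. The statement is the exact sequence of this pair.
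\end{proof}

\begin{lem}\label{lem:hemisphere}
Let $\tau\in K$ and $v$ be a vertex of $\lk\tau$. The space $\mathcal{H}_q(\st\tau-v)$ vanishes unless $q=\lfloor(d-|\tau|)/2\rfloor$. In that degree, its dimension is $g(\tau)$ if $d-|\tau|$ is even, and $g(\tau\cup v)$ if $d-|\tau|$ is odd.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:deletion} to $L=\st\tau$, for which $\st_Lv=\st(\tau\cup v)$. If $d-|\tau|$ is even, the homology of $\st(\tau\cup v)$ vanishes by Lemma~\ref{lem:star}, and $\mathcal{H}_q(\st\tau-v)\cong\mathcal{H}_q(\st\tau)$ for all $q$. If it is odd, the homology of $\st\tau$ vanishes, and $\mathcal{H}_q(\st\tau-v)\cong\mathcal{H}_q(\st(\tau\cup v))$ for all $q$.
\end{proof}

\subsection{The Spectral Sequence of a Face}

\begin{dfn}
Let $\sigma$ be a non-empty face of $K$. We denote by $Y_\sigma$ the set of the vertices of $K$ that do not belong to $\st\sigma$.
\end{dfn}

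\begin{lem}\label{lem:acyclic}
For every face $\rho$ of $K-\sigma$, the complex $N_\rho\coloneqq\{\tau\subset Y_\sigma:\tau\cup\rho\in K\}$ has an exact augmented chain complex over $\F_2$.
\end{lem}

\begin{proof}
If $\rho$ has a vertex in $Y_\sigma$, then $N_\rho$ is a cone with this vertex as apex. Otherwise, all the vertices of $\rho$ lie in $\lk\sigma$, and $\sigma$ is a face of the sphere $\lk\rho$ since $K$ is flag. For the same reason, the closed star $S$ of $\sigma$ in $\lk\rho$ is the subcomplex of $\lk\rho$ induced on the vertices outside $Y_\sigma$. The complex $N_\rho$ is induced on the remaining vertices, so it is a deformation retract of the complement of $S$ in $\lk\rho$. As $S$ is contractible, this complement is non-empty and acyclic by Alexander duality.
\end{proof}

\begin{prop}\label{prop:ss}
Let $\sigma$ be a non-empty face of $K$ and $\omega\in\lk\sigma$. There is a spectral sequence
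\[
E^1_{p,q}=\bigoplus_{\substack{\tau\subset Y_\sigma,\ |\tau|=p\\ \omega\cup\tau\in K}}\mathcal{H}_q\big(\st(\omega\cup\tau)-\sigma\big)\;\Longrightarrow\;\mathcal{H}_{p+q-1}(\st\omega-\sigma)\qquad(p\geq1,\ q\geq0),
\]
with differentials $\partial^r:E^r_{p,q}\to E^r_{p-r,q+r-1}$. The differential $\partial^1$ and the edge morphism $E^1_{1,q}\to\mathcal{H}_q(\st\omega-\sigma)$ are the sums of the morphisms induced by the inclusions.
\end{prop}

\begin{proof}
Let $B_\tau\coloneqq\st(\omega\cup\tau)-\sigma$. The inclusions $B_\tau\subset B_{\tau\setminus u}$ yield a complex
\begin{equation}\label{eq:resolution}
\cdots\to\bigoplus_{|\tau|=2}\mathcal{C}(B_\tau)\to\bigoplus_{|\tau|=1}\mathcal{C}(B_\tau)\to\mathcal{C}(B_\emptyset)\to0.
\end{equation}
A cell of $Z_{B_\emptyset}$ of type $\rho$ belongs to $Z_{B_\tau}$ if and only if $\tau\in N_{\omega\cup\rho}$. Hence, in each cellular degree, (\ref{eq:resolution}) is the direct sum over the cells of the augmented chain complexes of the $N_{\omega\cup\rho}$ with coefficients in $\D_G$. It is exact by Lemma~\ref{lem:acyclic}. The double complex formed by the terms with $|\tau|\geq1$ therefore computes the homology of $B_\emptyset$, and we take the spectral sequence of its filtration by $|\tau|$.
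\end{proof}

When $\sigma$ is a vertex, this spectral sequence gives the following surjectivity.

\begin{cor}\label{cor:vertex}
Let $v$ be a vertex of $K$ and $\omega\in\lk v$ be such that $d-|\omega|=2l+1$. The inclusions induce a surjection
\[
\bigoplus_{\substack{u\in Y_v\\ \omega\cup u\in K}}\mathcal{H}_l\big(\st(\omega\cup u)\big)\longrightarrow\mathcal{H}_l(\st\omega-v).
\]
In particular, $g(\omega\cup v)\leq\sum_ug(\omega\cup u)$, the sum being taken over the same vertices.
\end{cor}

\begin{proof}
We use Proposition~\ref{prop:ss} with $\sigma=\{v\}$. If $\tau\subset Y_v$ is non-empty, $v$ is not a vertex of $\st(\omega\cup\tau)$. By Lemma~\ref{lem:star}, $E^1_{p,q}$ thus vanishes unless $p+2q=2l+1$. The only such term with $p+q-1=l$ is $E^1_{1,l}$, so the edge morphism is onto in degree $l$. The inequality follows from Lemmas~\ref{lem:star} and \ref{lem:hemisphere}.
\end{proof}

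\section{The Inequality for an Edge}

\subsection{The First Page}

In this paragraph, $e=\{v_1,v_2\}$ is an edge of $K$, $Y\coloneqq Y_e$, and $(E^r_{p,q})$ is the spectral sequence of Proposition~\ref{prop:ss} for $\sigma=e$ and $\omega=\emptyset$. It converges to the homology of $K-e$, the complex obtained by deleting both $v_1$ and $v_2$. For $j\in\{1,2\}$, let $A_j$ be the set of the vertices of $Y$ adjacent to $v_j$. A common neighbour of $v_1$ and $v_2$ belongs to $\st e$. Hence,
\begin{equation}\label{eq:disjoint}
A_1\cap A_2=\emptyset\quad\textrm{and}\quad Y_{v_j}=Y\setminus A_j.
\end{equation}

\begin{dfn}
For all $p\geq0$, we set
\[
\Xi_p(K,e)\coloneqq\sum_{\substack{\tau\in K,\ |\tau|=p\\ \tau\subset Y\cup e}}(-1)^{|\tau\cap e|}g(\tau).
\]
\end{dfn}

Note that the only face contained in $Y\cup e$ that contains $e$ is $e$ itself. In the sums below, $\tau$ always denotes a face of $K$.

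\begin{lem}\label{lem:page}
The space $E^1_{p,q}$ vanishes unless $q=\lfloor(d-p)/2\rfloor$. In that case,
\[
\dim E^1_{p,q}=\begin{cases}
\displaystyle\sum_{\tau\subset Y,\ |\tau|=p}g(\tau)&\textnormal{if $d-p$ is even,}\\[16pt]
\displaystyle\sum_{j=1}^2\;\sum_{\tau\subset A_j,\ |\tau|=p}g(\tau\cup v_j)&\textnormal{if $d-p$ is odd.}
\end{cases}
\]
Moreover, if $d-p$ is odd, the summand of $E^1_{p,q}$ indexed by $\tau$ vanishes unless $\tau$ is contained in $A_1$ or in $A_2$.
\end{lem}

\begin{proof}
Let $\tau\subset Y$ be a non-empty face. The vertex $v_j$ belongs to $\st\tau$ if and only if $\tau\subset A_j$. By (\ref{eq:disjoint}), this happens for at most one $j$. So $\st\tau-e$ equals $\st\tau-v_j$ if $\tau\subset A_j$, and equals $\st\tau$ if there is no such $j$. We apply Lemmas~\ref{lem:star} and \ref{lem:hemisphere}.
\end{proof}

\begin{prop}\label{prop:onto}
If $p\geq3$ and $d-p=2q$, the differential $\partial^1:E^1_{p,q}\to E^1_{p-1,q}$ is onto.
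\end{prop}

\begin{proof}
By Lemma~\ref{lem:page} and by symmetry, it is enough to show that the image contains the summand $\mathcal{H}_q(\st\omega-v_1)$ indexed by a face $\omega\subset A_1$ with $p-1$ vertices.

Let $u\in Y_{v_1}=Y\setminus A_1$ be such that $\tau\coloneqq\omega\cup u$ is a face of $K$. Since $|\omega|\geq2$, a codimension one face of $\tau$ other than $\omega$ contains both $u$ and a vertex of $\omega$. The former is not in $A_1$ and, by (\ref{eq:disjoint}), the latter is not in $A_2$. The summand of $E^1_{p-1,q}$ indexed by such a face therefore vanishes. Likewise, $\tau$ is contained neither in $A_1$ nor in $A_2$, so that $\st\tau-e=\st\tau$. It follows that the restriction of $\partial^1$ to the summand indexed by $\tau$ is exactly the morphism
\[
\mathcal{H}_q\big(\st(\omega\cup u)\big)\longrightarrow\mathcal{H}_q(\st\omega-v_1)\subset E^1_{p-1,q}
\]
induced by the inclusion. We have $d-|\omega|=2q+1$. By Corollary~\ref{cor:vertex}, the images of these morphisms span $\mathcal{H}_q(\st\omega-v_1)$ as $u$ varies.
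\end{proof}

For the first column, we need to know the abutment.

\begin{lem}\label{lem:abutment}
If $d=2k+1$, then $\dim\mathcal{H}_k(K-e)=g(v_1)+g(v_2)$. If $d=2k$, then $\dim\mathcal{H}_{k-1}(K-e)\leq g(e)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:deletion}, applied to the vertex $v_2$ of $K-v_1$, gives the exact sequence
\[
\cdots\to\mathcal{H}_q(\st v_2-v_1)\to\mathcal{H}_q(K-e)\to\mathcal{H}_q(K-v_1)\to\cdots
\]
The outer terms are computed by Lemma~\ref{lem:hemisphere}. If $d=2k+1$, both are concentrated in degree $k$, with respective dimensions $g(v_2)$ and $g(v_1)$. If $d=2k$, the first is concentrated in degree $k-1$ with dimension $g(e)$, and the second is concentrated in degree $k$.
\end{proof}

\begin{prop}\label{prop:Xi}
We have $\Xi_p(K,e)\geq0$ for all $p\geq0$.
\end{prop}

\begin{proof}
The number $\Xi_p(K,e)$ vanishes unless $d-p=2q$ for an integer $q\geq0$, which we now assume. If $p=0$, it equals $g(\emptyset)$ and Lemma~\ref{lem:star} applies. If $p\geq3$, it equals $\dim E^1_{p,q}-\dim E^1_{p-1,q}$ by Lemma~\ref{lem:page}, and Proposition~\ref{prop:onto} applies.

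Let $p=1$ and $d=2k+1$. By Lemma~\ref{lem:page}, the only terms of the first page that can contribute to $\mathcal{H}_k(K-e)$ are $E^1_{1,k}$ and $E^1_{2,k-1}$. The second is the image of $E^1_{3,k-1}$ by Proposition~\ref{prop:onto}, so $E^2_{2,k-1}=0$. Hence, $\mathcal{H}_k(K-e)$ is a quotient of $E^1_{1,k}$, and Lemma~\ref{lem:abutment} yields
\begin{equation}\label{eq:top}
\Xi_1(K,e)=\sum_{u\in Y}g(u)-g(v_1)-g(v_2)=\dim E^1_{1,k}-\dim\mathcal{H}_k(K-e)\geq0.
\end{equation}

Finally, let $p=2$ and $d=2k$. We have
\[
\Xi_2(K,e)=\dim E^1_{2,k-1}-\dim E^1_{1,k-1}+g(e)\geq g(e)-\dim E^2_{1,k-1},
\]
for $E^2_{1,k-1}$ is the cokernel of $\partial^1:E^1_{2,k-1}\to E^1_{1,k-1}$. The differential $\partial^r$ arriving at $E^r_{1,k-1}$ starts from $E^r_{r+1,k-r}$. If $r\geq3$, this space vanishes by Lemma~\ref{lem:page}. If $r=2$, it is $E^2_{3,k-2}$, which vanishes trivially for $k=1$, and by Proposition~\ref{prop:onto} with $p=4$ for $k\geq2$. No non-zero differential leaves the first column. Therefore, $E^2_{1,k-1}=E^\infty_{1,k-1}$ is a subspace of $\mathcal{H}_{k-1}(K-e)$. By Lemma~\ref{lem:abutment}, its dimension is at most $g(e)$.
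\end{proof}

\subsection{Taylor Coefficients}

\begin{thm}\label{thm:edge}
Let $K$ be a flag combinatorial sphere and $\sigma$ be a face of $K$ with at most two vertices. The polynomial $\xi_{K,\sigma}(\frac14+w)$ has non-negative coefficients as a polynomial in $w$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:taylor}, we have to show that
\[
S_m\coloneqq\sum_{|\tau|=m}(-1)^{|\tau\cap\sigma|}g(\tau)
\]
is non-negative whenever $d-m$ is even. If $\sigma$ is empty, this is Lemma~\ref{lem:star}.

If $\sigma=\{v\}$, the terms with a minus sign are the $g(\omega\cup v)$ with $\omega\in\lk v$. By Corollary~\ref{cor:vertex}, each is compensated by the terms $g(\omega\cup u)$ with $u\in Y_v$. No term is used twice, since $u$ is the only vertex of $\omega\cup u$ in $Y_v$.

Let $\sigma=e$ be an edge. Every face of $K$ is uniquely the union of a face $\omega$ of $\lk e$ and of a face of $\lk\omega$ contained in $Y_e\cup e$. For $\omega\in\lk e$, the complex $\lk\omega$ is a flag combinatorial sphere having $e$ as an edge, and its vertices outside the star of $e$ are its vertices in $Y_e$. Moreover, the Charney--Davis number of $\tau$ in $\lk\omega$ is that of $\omega\cup\tau$ in $K$. Thus,
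\[
S_m=\sum_{\omega\in\lk e,\ |\omega|\leq m}\Xi_{m-|\omega|}(\lk\omega,e),
\]
which is non-negative by Proposition~\ref{prop:Xi}.
\end{proof}

\begin{cor}\label{cor:top}
Let $K$ be a flag combinatorial $2k$-sphere and $e=\{v_1,v_2\}$ be an edge of $K$. Then
\[
\gamma_k(K)\;\geq\;\gamma_k(\lk v_1)+\gamma_k(\lk v_2)+\frac12\sum_{u}\gamma_k(\lk u),
\]
where $u$ runs over the vertices of $\lk e$. All the terms of the right-hand side are non-negative.
\end{cor}

\begin{proof}
Here $d=2k+1$ and $g(u)=\gamma_k(\lk u)\geq0$ for every vertex $u$. Taking the coefficient of $w^k$ in Lemma~\ref{lem:taylor} with $\sigma=\emptyset$, we have $2\gamma_k(K)=\sum_{u\in V}g(u)$. We split $V$ into $e$, the vertices of $\lk e$, and $Y_e$, and we bound the sum over $Y_e$ with (\ref{eq:top}).
\end{proof}

\section{Triangulations of the Simplex}

Let $\Gamma$ be a flag triangulation of the simplex with vertex set $I$, with $|I|=d$. For $F\subset I$, we denote by $\Gamma_F$ its restriction to the face $F$. It is an induced subcomplex. The carrier $s(\rho)$ of a face $\rho\in\Gamma$ is the union of the carriers of its vertices. Recall from \cite{Sta,Ath12} that
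\[
\ell_\Gamma(t)\coloneqq\sum_{F\subset I}(-1)^{d-|F|}h_{\Gamma_F}(t)=(1+t)^d\,\xi_\Gamma\!\left(\frac{t}{(1+t)^2}\right).
\]
We will use Stanley's locality formula \cite[Theorem 3.2]{Sta}: if $L'$ is a subdivision of a pure complex $L$, then
\begin{equation}\label{eq:locality}
h_{L'}=\sum_{T\in L}\ell_{L'_T}\,h_{\lk_LT}.
\end{equation}

\begin{dfn}\label{dfn:completion}
Assume that $\Gamma$ is $c$-nested with respect to $I=I_1\sqcup\dots\sqcup I_c$, where empty parts are allowed. Let $v_1,\dots,v_c$ be new vertices. For $F\subset I$, we write $F_a\coloneqq F\cap I_a$ and $\sigma_F\coloneqq\{v_a:F_a\neq\emptyset\}$. The \emph{completion} of $\Gamma_F$ is the complex
\[
K_F\coloneqq\big\{\rho\cup J:\ \rho\in\Gamma_F,\ J\subset\sigma_F,\ \textrm{and }F_a\not\subset s(\rho)\textrm{ for all }v_a\in J\big\}.
\]
\end{dfn}

\begin{lem}\label{lem:completion}
The complex $K_F$ is a flag combinatorial sphere of dimension $|F|-1$, and $\sigma_F$ is one of its faces.
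\end{lem}

\begin{proof}
Let $L_F$ be the join of the boundaries of the simplices $F_a\cup\{v_a\}$, for $v_a\in\sigma_F$. It is a combinatorial sphere of dimension $|F|-1$. Its faces are the sets $T\cup J$ with $T\subset F$, $J\subset\sigma_F$, and $F_a\not\subset T$ for all $v_a\in J$. The complex $K_F$ is the subdivision of $L_F$ whose restriction to $T\cup J$ is the join of $\Gamma_T$ with the simplex $J$. So it is a combinatorial sphere containing $\sigma_F$.

Let $\rho\cup J$ be a set of pairwise adjacent vertices of $K_F$, where $J$ is its intersection with $\sigma_F$. Since $\Gamma_F$ is flag, $\rho$ is a face, and we may assume it is non-empty. Let $v_a\in J$. The sets $s(u)\cap I_a$, for $u\in\rho$, are proper subsets of $F_a$. They form a chain, so their union is also a proper subset of $F_a$. Hence, $\rho\cup J\in K_F$.
\end{proof}

The \emph{derangement polynomials} $D_m$ are defined by
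\begin{equation}\label{eq:derangement}
\sum_{m\geq0}D_m(t)\frac{x^m}{m!}=\frac{1-t}{e^{tx}-te^x}.
\end{equation}
It is known that $D_m(t)=(1+t)^m\delta_m\big(t/(1+t)^2\big)$ for a polynomial $\delta_m$ with non-negative coefficients; see \cite{Ath18}. For $c=1$, the next proposition is a formula of Juhnke-Kubitzke, Murai and Sieg \cite{JMS}.

\begin{prop}\label{prop:expansion}
With the notations of Definition~\ref{dfn:completion}, we have
\[
\xi_\Gamma=\sum_{F\subset I}\xi_{K_F,\sigma_F}\prod_{a=1}^c\delta_{|I_a\setminus F|}.
\]
\end{prop}

\begin{proof}
Let $[m]\coloneqq1+t+\dots+t^{m-1}$, with $[0]=0$. For $m\geq1$, it is the $h$-polynomial of the boundary of a simplex with $m$ vertices. Let $J\subset\sigma_F$. The link of $J$ in $K_F$ subdivides the link of $J$ in $L_F$, and we apply (\ref{eq:locality}) to this subdivision. A face containing some $v_a$ is subdivided as a cone with apex $v_a$. Its local $h$-polynomial vanishes, since coning does not change $h$-polynomials. The remaining terms give
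\[
h_{\lk_{K_F}J}=\sum_{T\subset F}\ell_{\Gamma_T}\prod_{a:\,v_a\in J}\big[|F_a\setminus T|\big]\prod_{a:\,v_a\notin J}\big[|F_a\setminus T|+1\big].
\]
Let $\theta_m\coloneqq[m+1]-(1+t)[m]=1-[m]$. Then,
\begin{equation}\label{eq:lambda}
\lambda_F\coloneqq\sum_{J\subset\sigma_F}(-1-t)^{|J|}h_{\lk_{K_F}J}=\sum_{T\subset F}\ell_{\Gamma_T}\prod_{a=1}^c\theta_{|F_a\setminus T|}.
\end{equation}
The series $\sum_m\theta_mx^m/m!$ equals $(e^{tx}-te^x)/(1-t)$, which is the inverse of (\ref{eq:derangement}). In other words, $\sum_i\binom mi\theta_iD_{m-i}$ is $1$ for $m=0$ and $0$ otherwise. Using this identity in each part $I_a$, we invert (\ref{eq:lambda}) and find
\[
\ell_\Gamma=\sum_{F\subset I}\lambda_F\prod_{a=1}^cD_{|I_a\setminus F|}.
\]
By (\ref{eq:gamma}) and (\ref{eq:xi}), $\lambda_F=(1+t)^{|F|}\xi_{K_F,\sigma_F}\big(t/(1+t)^2\big)$. It remains to divide by $(1+t)^d$.
\end{proof}

\begin{rem}\label{rem:singletons}
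Every triangulation is $d$-nested for the partition of $I$ into singletons. Since $\delta_0=1$ and $\delta_1=0$, Proposition~\ref{prop:expansion} then reduces to $\xi_\Gamma=\xi_{K_I,\sigma_I}$. In this case, $K_I$ is the subdivided cross-polytope used in \cite{Ath12}, and $\sigma_I$ is a maximal face.
\end{rem}

\begin{thm}\label{thm:nested}
If $\Gamma$ is a $2$-nested flag triangulation of a simplex, then $\xi_\Gamma(\frac14+w)$ has non-negative coefficients. In particular, $\Gamma$ satisfies the local Charney--Davis inequality.
\end{thm}

\begin{proof}
For $c=2$, each face $\sigma_F$ has at most two vertices. By Lemma~\ref{lem:completion} and Theorem~\ref{thm:edge}, the polynomials $\xi_{K_F,\sigma_F}(\frac14+w)$ have non-negative coefficients. So do the polynomials $\delta_m(\frac14+w)$, and the first statement follows from Proposition~\ref{prop:expansion}. As $\xi_\Gamma$ has degree at most $\lfloor d/2\rfloor$, its coefficient in that degree is unchanged by the translation.
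\end{proof}

\begin{rem}
Any refinement of a $c$-nested triangulation $\Gamma$ is $c$-nested. Indeed, the two ends of an edge of the refinement lie in a common simplex $\rho$ of $\Gamma$. The traces of their carriers on $I_a$ are unions of members of the chain $\{s(u)\cap I_a:u\in\rho\}$, hence are members of it. This is why Theorem~\ref{thm:nested} covers all the flag refinements of a join of two barycentrically subdivided simplices.
\end{rem}

\section{Examples and Non-Examples}\label{sec:examples}

\paragraph{Cases of Equality} Let $P$ be the join of $k\geq1$ pentagons and $K$ be its suspension. We have $\gamma_K=\gamma_P=(1+z)^k$. The two poles have Charney--Davis number $1$. The link of any other vertex is a suspension, so its Charney--Davis number is $0$. An edge of $K$ either contains one pole and has none in its link, or contains no pole and has both in its link. In both cases, the inequality of Corollary~\ref{cor:top} is the equality $1=1$. In particular, none of its coefficients can be increased.

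\paragraph{Necessity of the Hypotheses} If $v_1$ and $v_2$ are the two poles of the previous sphere, then $\gamma_k(\lk v_1)+\gamma_k(\lk v_2)=2>\gamma_k(K)$. So the two vertices have to be adjacent. The sphere also has to be flag. The suspension $K$ of the boundary of a triangle has $\gamma_K=1-z$, and an edge $e$ of the triangle satisfies $\xi_{K,e}=-z$.

\paragraph{Three Vertices} Let $\Gamma$ be the subdivision of a triangle into four triangles by the midpoints of its sides. Let $K=K_I$ be its completion for the partition into singletons, and $\sigma=\{v_1,v_2,v_3\}$. The Charney--Davis number of a vertex of a $2$-sphere is its degree minus $4$. Here, it equals $1$ for the three $v_j$ and for the three midpoints, and $0$ for the three corners. The analogue of (\ref{eq:top}), namely
\[
\sum_{j}g(v_j)\leq\sum_{u\in Y_\sigma}g(u),
\]
holds with equality.

However, our argument does not account for it. The analogue of Lemma~\ref{lem:abutment} would require the homology of $K-\sigma=\Gamma$ to be concentrated in degree $1$ with dimension $3$, whereas its Euler characteristic is $2^3f_\Gamma(-\frac12)=-2$. Moreover, the three sides of the central triangle are not the only obstacle one has to consider in general: a triangle may have its three edges in the links of three different vertices $v_j$, as happens for the trivial subdivision, and then the separation used in Proposition~\ref{prop:onto} is lost. We do not know whether Theorem~\ref{thm:edge} holds for faces with three vertices or more.

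\end{document}
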